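\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Previous Work}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\title{L-space links and L-space satellites from $(1,1)$-patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all tunnel number one L-space links with an unknotted component.
Equivalently, we determine which $(1,1)$-patterns are L-space satellite
operators. They are given by explicit paths in the plane with one bend. With
the same description, we classify the L-space satellite knots whose pattern is
a $(1,1)$-pattern. The corresponding classifications for two-bridge links are
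due to Dawra and to Santoro and Zhou.
\end{abstract}

\section{Introduction}

A rational homology sphere $Y$ is an L-space if $\widehat{HF}(Y;\mathbb F_2)$
has the smallest possible dimension $|H_1(Y)|$. A link in $S^3$ is an L-space
link if all of its sufficiently large integral surgeries are L-spaces
\cite{GN,Liu}. No topological characterization of these links is known. Liu
\cite{Liu} conjectured a list of the two-bridge L-space links, and Dawra
\cite{Dawra} proved the conjecture. Recently, Santoro and Zhou \cite{SZ} found
all L-space surgeries on two-bridge links.

Let $U\subset S^3$ be an unknot with exterior $V$. A pattern is a knot
$K\subset V$. Following Chen, Zemke and Zhou \cite{CZZ}, we call $K$ an
\emph{L-space pattern} if $U\cup K$ is an L-space link. It is a
\emph{$(1,1)$-pattern} if a boundary-parallel torus in $V$ cuts it into two
trivial arcs. Since every genus two Heegaard splitting of a solid torus is
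stabilized, this happens exactly when $U\cup K$ has tunnel number one.
Two-bridge links and $1$-bridge braids give special cases. The knot Floer
homology of satellites can be computed for both classes of patterns
\cite{Chen,CZZ}, and neither class contains the other \cite{CZZ}. In this
paper, we determine their intersection.

After a nonzero surgery on $U$, a $(1,1)$-pattern becomes a $(1,1)$-knot in
$S^3$ or a lens space. Such a knot has a doubly-pointed Heegaard diagram
$(T,\alpha,\beta,z,w)$ of genus one. The diagram is reduced if every bigon
contains a basepoint. Orientations of $\alpha$ and $\beta$ are coherent if they
make the boundary of every embedded bigon a directed cycle. We use the
following theorem of Greene, Lewallen and Vafaee.

\begin{theorem*}\cite[Theorem 1.2]{GLV}
A knot in $S^3$ or a lens space with a reduced $(1,1)$-diagram is an L-space
knot if and only if the diagram has coherent orientations. The knot is a
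positive or a negative L-space knot according to the sign of
$\alpha\cdot\beta$ for such orientations.
\end{theorem*}

Nie \cite{Nie} deduced that a $(1,1)$ L-space knot is isotopic to a union of
three geodesic arcs, and Lyu and Nie \cite{LN} extended both results to
$S^1\times S^2$. These theorems concern one filling of $V$ at a time, and a
knot in one filling comes from many different patterns. To classify links, we
keep track of $U$ and compare different fillings.

Identify $\partial V$ with $T=\R^2/\Z^2$, so that vertical lines are meridians
of $V$, horizontal lines are meridians of $U$, and a line of slope $3/2$ is a
right-handed trefoil. Write $V=(T\times[0,1])\cup V'$ with
$\partial V=T\times\{0\}$. By a \emph{path} we mean a piecewise smooth map
$\gamma:[0,1]\to\R^2$ which starts at the origin, meets $\Z^2$ nowhere else,
and ends on a line $x=n$ with $n\in\Z$. Let $K_\gamma$ be the union of the arc
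$\{0\}\times[0,1]$, the arc $\{(\gamma(t),t)\}$, and a chord of a meridional
disk of $V'$, pushed into the interior of $V$. It has winding number $|n|$, and
every $(1,1)$-pattern has this form.

Let $\xi,\theta>0$ be real numbers such that the line $y=\theta(x-\xi)$ misses
$\Z^2$. The path $\gamma(\xi,\theta,n)$ runs along the $x$-axis to $(\xi,0)$,
passing just above the lattice points on the way. It then follows this line,
forward or backward, until $x=n$. See Figure \ref{fig:path}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \x in {-2,...,3} \foreach \y in {-3,...,1} \fill (\x,\y) circle (1.3pt);
\draw[dashed] (-2,-3.3)--(-2,1.3) node[above]{$x=n$};
\draw[thick,->] (0,0)--(0.8,0) arc (180:0:0.2)--(1.8,0) arc (180:0:0.2)
  --(2.5,0)--(-2,-2.34);
\node[above left] at (0,0) {$0$};
\node[above] at (2.55,0) {$\xi$};
\end{tikzpicture}
\caption{A path $\gamma(\xi,\theta,n)$ with $2<\xi<3$ and $n=-2$.}
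\label{fig:path}
\end{figure}

\begin{theorem}\label{links}
A $(1,1)$-pattern is an L-space pattern if and only if it is isotopic to
$K_{\gamma(\xi,\theta,n)}$ for some $\xi$, $\theta$ and $n$.
\end{theorem}

For small $\xi$ and positive $n$, these are the positive $1$-bridge braids. For
small $\theta$, the links are two-bridge links. Different parameters may give
the same link.

Call a pattern \emph{bent} if it is isotopic to $K_\gamma$ for a path $\gamma$
made of at most two straight segments. Our second result covers surgeries that
are not large.

\begin{theorem}\label{slopes}
Let $K$ be a $(1,1)$-pattern. Let $R$ be the set of nonzero
$r\in\Q\cup\{\infty\}$ such that $S^3_{r,s}(U\cup K)$ is an L-space for some
$s\in\Q$. If $K$ is bent, then $R$ contains all rational numbers in an open
interval. If $K$ is not bent, then $R$ has at most one element.
\end{theorem}

For nonzero $r\notin R$, a theorem of Lyu \cite{Lyu} gives a co-oriented taut
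foliation on $S^3_{r,s}(U\cup K)$ for every $s\in\Q$. For a two-bridge link we
always have $\infty\in R$, so any second slope forces the pattern to be bent.
This is the kind of dichotomy found in \cite[Theorem 1.1]{SZ}.

Finally, we consider the satellite $K(C)$ with pattern $K$ and companion $C$.
L-space satellites have been classified for cables \cite{Hedden,Hom11}, for
Berge--Gabai patterns \cite{HLV}, and for patterns from two-bridge links
\cite{SZ}; see also \cite{Hom16}. The pattern of an L-space satellite is always
a braid \cite{BM}. For $|\varphi|<1$ and $n\ge2$, let
$\lambda(\theta,\varphi,n)$ run along the $y$-axis to $(0,\varphi)$, and then
along the line $y=\theta x+\varphi$ until $x=n$. We require that it meets
$\Z^2$ only at the origin.

\begin{theorem}\label{satellites}
Let $K$ be a $(1,1)$-pattern which is neither contained in a ball nor isotopic
to the core of $V$. Let $C$ be a nontrivial knot of genus $g$. Then $K(C)$ is a
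positive L-space knot if and only if $C$ is a positive L-space knot and $K$ is
isotopic to $K_{\lambda(\theta,\varphi,n)}$ for some $\theta,\varphi,n$ with
\[
|\varphi|<1\qquad\text{and}\qquad\theta-|\varphi|>2g-1.
\]
\end{theorem}

For the $(p,q)$-cable this is the condition $q/p>2g-1$ of Hedden and Hom.

\section{Description of $(1,1)$ L-space patterns}\label{s2}

In this section we prove Theorems \ref{links} and \ref{slopes}.

For $c\in\Q$, fill $V$ along the curve of slope $c$. This is $1/c$-surgery on
$U$. Let $K_c$ be the image of $K$, and let
$Y(c,s)=S^3_{1/c,s}(U\cup K)$. If $K$ has winding number $|n|$, then the
rational longitude of $K_c$ is the slope $s=n^2c$. The knot $K_c$ is a
\emph{positive} (resp. \emph{negative}) L-space knot if $Y(c,s)$ is an L-space
for some rational $s>n^2c$ (resp. $s<n^2c$).

By \cite{RR}, if a rational homology solid torus has at least two L-space
slopes, then its L-space slopes form an interval which misses the rational
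longitude. We call this the \emph{interval property}. It shows that $K_c$ is a
positive L-space knot if and only if $Y(c,s)$ is an L-space for all large $s$.

\subsection{Paths and diagrams}

Two paths are \emph{equivalent} if they are related by homotopies through paths
and by appending arcs in $\{|x-n|<1\}-\Z^2$. An appended arc can be pushed off
the meridian $x=1/2$, so equivalent paths give isotopic patterns. The paths
$\gamma$ and $-\gamma$ also give isotopic patterns, as one sees by translating
each torus $T\times\{t\}$ by $-\gamma(t)$. The shear $(x,y)\mapsto(x,y+kx)$
adds $k$ full twists.

Let $E(m,k)$ be the edge $\{m\}\times(k,k+1)$. Record the edges crossed by
$\gamma$ with their directions of crossing, and reduce this word. Then delete
initial letters $E(0,0)$ and $E(0,-1)$, and terminal letters on the line $x=n$,
as long as possible. We call the result the \emph{itinerary} of $\gamma$.
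Together with $n$, it determines the equivalence class, and it depends only on
that class. If it is empty, then $|n|\le1$ and $\gamma$ is equivalent to a
straight segment. In that case $K_\gamma$ is an unknot in a ball or the core of
$V$.

Let $\mathcal X$ be the metric completion of the universal cover of
$\R^2-\Z^2$. It is a simply connected square complex whose vertex links are
lines, so it is CAT(0) \cite{BH}. Its geodesics are polygonal and bend only at
vertices. Lift $\gamma$ to start at a vertex $o$. Let $B$ be the component of
the preimage of the line $x=n$ which contains the endpoint. A path is
equivalent to $\gamma$ if and only if it has a lift from $o$ to $B$. The lifts
of the vertical edges cut $\mathcal X$ into convex strips, arranged in a tree,
and the itinerary lists the edges which separate $o$ from $B$. We use three
facts.
\begin{enumerate}[label=(G\arabic*)]
\item The initial direction of the geodesic from $o$ to $P$ is a continuous
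function of $P\ne o$. If its slope is irrational, then the geodesic is a
straight segment with no other vertex on it.
\item If the itinerary is nonempty, then a geodesic from $o$ to a point of $B$
starts toward the closure of the first edge of the itinerary.
\item If a geodesic from $o$ to a point of $B$ crosses an edge transversally,
and the edge is not on the line $x=n$, then the edge occurs in the itinerary.
\end{enumerate}
The first is the continuity of angles in a CAT(0) space. For the second, the
geodesic must meet that closed edge, which lies in a convex strip containing
$o$. For the third, a closed edge is convex, so the geodesic does not return to
it.

Let $\D$ be the group of diffeomorphisms of $\R^2$ which fix $0$ and commute
with $\Z^2$. It is the identity component of the group of diffeomorphisms of
$T$ fixing $z=0$, so it is contractible \cite{EE}. For an essential simple
closed curve $\delta\subset T-\{z\}$, let $\D_\delta$ consist of the elements
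which take $\delta$ to a straight curve. This set is path connected. Indeed,
the mapping class group of the once-marked annulus $T-\delta$ is generated by
its two boundary twists. An element acting trivially on $H_1(T)$ twists by
opposite amounts, which is undone by rotating $\delta$.

Now fix $c=q/p$ in lowest terms with $p>0$. Put
\[
L_c=\{y=cx\},\qquad S_c=\{|py-qx|<1\}.
\]
All lattice points of the strip $S_c$ lie on $L_c$. Let $\alpha\subset T$ be
the curve $py-qx=1/2$, and let $\beta_0$ be the curve $x=1/2$. Let $w$ be a
point of $\gamma$ very close to its start. Choose an isotopy $f_t\in\D$ with
$f_0=\mathrm{id}$ which moves $w$ along the rest of $\gamma$, and put
$\beta=f_1^{-1}(\beta_0)$. Then $(T,\alpha,\beta,z,w)$ is a $(1,1)$-diagram for
$K_c$.

\subsection{The first step}

The proof of Nie's theorem \cite[Section 2]{Nie} constructs a closed curve which
crosses both $\alpha$ and $\beta$ positively, and straightens the two curves
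along it. We need this at the level of diagrams, not only of knots. So we prove
the following version of his construction.

\begin{lemma}\label{function}
Let $(T,\alpha,\beta,z,w)$ be a reduced diagram with $\alpha\cdot\beta\ne0$.
Suppose that $\alpha$ and $\beta$ are oriented so that reversing $\beta$ gives
coherent orientations. Then there are a linear map $\omega:\R^2\to\R$, integral
on $\Z^2$, and a smooth function $h:\R^2\to\R$ without critical points, such
that $h(P+v)=h(P)+\omega(v)$ for $v\in\Z^2$, and $h$ has positive derivative
along the lifts of $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Cut $T$ along $\alpha$. Draw the resulting annulus with both boundary circles
running from left to right, and with the left side of $\alpha$ along the
bottom. The curve $\beta$ is cut into spanning arcs, \emph{caps} with both ends
on the bottom, and \emph{cups} with both ends on the top. By hypothesis, all
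caps and cups run from left to right. There are equally many caps and cups, and
each innermost one encloses a basepoint. Hence the caps are nested. There is a
spanning arc, so every face of the directed graph $\Gamma=\alpha\cup\beta$ is a
disk.

A corner of a face is a \emph{switch} if its two edges both enter or both leave
the vertex. At each vertex, one corner is on the left of both curves, one is on
the right of both, and the other two are switches. Every face has a switch. If
it has sides on both boundary circles, these sides run in opposite directions
around it. Otherwise it lies directly under a cap or above a cup, and the left
end of that arc is a switch. The number of switches of a face is even, and
$\Gamma$ has as many faces as vertices. So every face has exactly two switches.

Call a union $S$ of closed faces \emph{directed} if $\emptyset\ne S\ne T$ and
$S$ lies on the left of every edge of $\partial S$. We claim that there is no
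directed set. Suppose that $S$ is a minimal one. At a vertex of $\partial S$,
the set $S$ contains the corner on the left of both curves, together with zero,
one or two switches. We call the vertex convex, straight or concave
accordingly. So $S$ is a surface, and it is connected by minimality. At a
vertex of $\partial S$, the number of switches in $S$ equals the number of
half-edges interior to $S$. At an interior vertex these numbers are $2$ and
$4$. It follows that
\[
\chi(S)=\#\{\text{faces of }S\}-\tfrac12\,\#\{\text{switches in }S\}=0.
\]
Thus $S$ is an annulus.

Suppose that $S$ has a concave vertex. One interior edge leaves it and one
enters it. Extend these edges along $\alpha$ or $\beta$ until they meet
$\partial S$, obtaining directed arcs $a$ and $b$. In
$H_1(S,\partial S)\cong\Z$, one of $a$, $b$ and $a+b$ is zero. That chain is
nonzero and has nonnegative coefficients. So there is a nonconstant function
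$\psi$ on the faces of $S$ which, at every interior edge, is at least as large
on the left as on the right. The faces on which $\psi$ is maximal form a
smaller directed set. This is a contradiction, so $S$ has no concave vertex.

Each component of $\partial S$ has a convex vertex. Otherwise it would be all
of $\alpha$ or all of $\beta$, and would contain every vertex, leaving none for
the other component. So each component contains a maximal arc of $\beta$ with a
left turn at both ends. This arc leaves $\alpha$ upward and finally reaches
$\alpha$ downward, so it contains a cap. Therefore $\partial S$ contains two
caps. But the outside of a cap is its left side. When we cross the nested caps
from the outside inward, we can leave $S$ and cannot enter it. So at most one
cap lies in $\partial S$. This proves the claim.

Direct the dual graph of $\Gamma$ so that it crosses each edge from right to
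left. By the claim, it is strongly connected. So each dual edge lies on a
directed cycle. The sum of these cycles defines an integral cocycle which is
positive on every edge of $\Gamma$. Let $\omega$ be its cohomology class, and
integrate the cocycle to a function $h$ on the lift of $\Gamma$, increasing
along the edges. The two outgoing edges at a vertex are adjacent, so $h$
extends near the vertices without critical points. Each face is bounded by two
directed paths with the same endpoints, so $h$ also extends equivariantly over
the faces without critical points.
\end{proof}

\subsection{The second step}

Next we characterize the paths for which a given $K_c$ is an L-space knot.

\begin{proposition}\label{criterion}
Let $K=K_\gamma$ and $c\in\Q$. Then $K_c$ is a positive (resp. negative)
L-space knot if and only if $\gamma$ is equivalent to a path $a\cdot[X,Y]$,
where
\begin{enumerate}[label=(\alph*)]
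\item $a$ is an arc in $S_c$ from the origin to a point $X\in L_c$;
\item $[X,Y]$ is a straight segment of positive length and finite slope
$\theta$, with $\theta>c$ (resp. $\theta<c$).
\end{enumerate}
\end{proposition}

After a small perturbation, we may always assume that the line through $X$ and
$Y$ misses $\Z^2$.

\begin{proof}
Orient $\alpha$ by $(p,q)$. Suppose that a linear map $\omega$ is positive on
$(p,q)$ and on the class of $\beta$. Then the slope $\theta$ of $\ker\omega$ is
finite. It satisfies $\theta>c$ if $\beta$ has class $(0,-1)$, and $\theta<c$
if $\beta$ has class $(0,1)$. In both directions of the proof, $\omega$ will be
such a map, and reversing $\beta$ will give coherent orientations. So by
\cite[Theorem 1.2]{GLV}, the sign of the L-space knot is determined by the sign
of $\theta-c$, by a rule independent of $\gamma$ and $c$. The right-handed
trefoil, with $c=0$ and $\theta$ near $3/2$, shows that the rule is as stated.

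Suppose that $\gamma=a\cdot[X,Y]$. Homotope $a$ into the strip $|py-qx|<1/2$,
and realize it by an isotopy supported away from $\alpha$. Realize $[X,Y]$ by
the flow $F_t$ of a periodic vector field which is parallel to $[X,Y]$ and
vanishes exactly on $\Z^2$. We may then take the diagram to be
$(T,\alpha,F_1^{-1}(\beta_0),z,X)$. Both curves are transverse to the lines of
slope $\theta$. Choose $\omega$ constant on these lines and increasing along
$\alpha$, and orient $\beta$ so that $\omega$ increases along it too. Then any
lift of $\alpha$ and any lift of $\beta$ pass through their common points in
the same order. Removing empty bigons preserves this property. So reversing
$\beta$ gives coherent orientations of the reduced diagram, and $K_c$ is an
L-space knot.

Conversely, suppose that $K_c$ is an L-space knot of the given sign. Isotope
$\beta$ in $T-\{z,w\}$ so that the diagram is reduced. This changes $f_1$ only
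by an isotopy fixing $w$. Take coherent orientations of the given sign, reverse
$\beta$, and apply Lemma \ref{function} with $h(0)=0$.

The function $h$ induces a fibration of $T$ over a circle, and $\alpha$ is
transverse to the fibers. Choose a vector field tangent to the fibers whose
first return time to $\alpha$ is $1$. Its flow gives a function $\eta$ on
$\R^2$ which vanishes at $0$, is constant on each lift of $\alpha$, and
satisfies $\eta(P+v)=\eta(P)+\omega'(v)$ for a linear map $\omega'$. Then
\[
\Phi_0=(\omega,\omega')^{-1}\circ(h,\eta)
\]
lies in $\D_\alpha$ and satisfies $\omega\circ\Phi_0=h$. In the same way, we
get $\Phi_1\in\D_\beta$ with $\omega\circ\Phi_1=h$. The two maps take each
level curve of $h$ to the same line, in the same direction. Hence
$\Phi_t=(1-t)\Phi_0+t\Phi_1$ lies in $\D$, and $\Phi_t(w)$ traces a segment
$\rho$ parallel to $\ker\omega$.

Join the identity to $\Phi_0$ in $\D_\alpha$, and join $\Phi_1$ to $f_1$ in
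$\D_\beta$. Let $a$ and $b$ be the arcs traced by $w$. The points $0$ and $w$
are not separated by a lift of $\alpha$, so $a\subset S_c$. The points $(n,0)$
and $w$ are not separated by a lift of $\beta$, so $b\subset\{|x-n|<1\}$.
Since $\D$ is simply connected, $\gamma$ is homotopic to $a\cdot\rho\cdot b$.
Translate $\rho$ slightly so that its line misses $\Z^2$ and the point
$L_c\cap\{x=n\}$. Then slide its endpoints along this line, within the two
strips, until they lie on $L_c$ and on $x=n$. This gives the required path.
\end{proof}

\subsection{The third and the last steps}

The arc $a$ may wind in an arbitrary way around the lattice points of $L_c$.
The third step is to replace it by a segment.

\begin{lemma}\label{legs}
Let $a\cdot[X,Y]$ be a path as in Proposition \ref{criterion}, with $c=q/p$.
Then at least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item The path is equivalent to paths $[0,X']\cdot[X',Y]$, where $X'$ is an
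interior point of $[X,Y]$ and the slope of $[0,X']$ is arbitrarily close
to $c$.
\item The geodesic from $o$ to the lift of $Y$ begins with the segment from $0$
to $\pm(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift the path to $\mathcal X$. The lift of $X$ lies in the component of the
preimage of $L_c$ which contains $o$. This component is a tree whose branches
meet at angles that are multiples of $\pi$. So it is convex, and the geodesic
from $o$ to $X$ starts with slope $c$.

Move a point $P$ from $X$ to $Y$ along the segment. Suppose that the initial
direction of the geodesic from $o$ to $P$ is not constant. By (G1), it takes
irrational slopes arbitrarily close to $c$, and these geodesics are straight.
This gives (i). If the direction is constant, then the geodesic to $Y$ starts
along $L_c$. Since $Y\notin L_c$, it must reach a lattice point of $L_c$ before
it bends. This gives (ii).
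\end{proof}

\begin{proof}[Proof of Theorem \ref{slopes}]
Suppose that $\gamma=[0,X]\cdot[X,Y]$. After a perturbation, the two segments
have positive lengths and distinct finite slopes. Rotate the first segment
slightly about the origin, letting $X$ move along the line of the second. By
Proposition \ref{criterion}, $K_c$ is an L-space knot for all rational $c$ in
an open interval.

Now suppose that $K=K_\gamma$ is not bent. Then the itinerary is nonempty, so
$o\notin B$. If $K_c$ is an L-space knot, then Lemma \ref{legs}(i) is
impossible. So the geodesic from $o$ to some point of $B$ starts with slope
$c$. Suppose that this happens for two values of $c$. Since $B$ is connected,
(G1) gives a straight segment from $o$ to $B$. Then $K$ is bent, a
contradiction.
\end{proof}

The last step is to let $c$ tend to zero from above.

\begin{lemma}\label{normal}
Let $K=K_\gamma$. Let $D$ be a positive integer such that $|n|\le D$ and all
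edges of the itinerary lie in $|x|\le D$. Suppose that $K_{1/N}$ is a positive
L-space knot for some integer $N>D+1$. Then $\gamma$ or $-\gamma$ is equivalent
to a path $\gamma(\xi,\theta,\pm n)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{criterion} and Lemma \ref{legs} with $c=1/N$. The
segment from $0$ to $\pm(N,1)$ crosses an edge on the line $x=\pm(D+1)$. By
(G3), case (ii) is impossible. So we may assume that
$\gamma=[0,X]\cdot[X,Y]$, where the two slopes $\varepsilon$ and $\theta$
satisfy
\[
0<\varepsilon<\theta,\qquad \varepsilon<1/D,
\]
and the line of the second segment misses $\Z^2$. Replacing $\gamma$ by
$-\gamma$ if necessary, assume that the first coordinate $x_0$ of $X$ is
positive. The second line meets the $x$-axis at
$\xi=x_0(1-\varepsilon/\theta)$, and $0<\xi<x_0$.

Let $\Delta$ be the triangle with vertices $0$, $(\xi,0)$ and $X$. Suppose that
$\Delta$ contains a lattice point $(m,k)$ with $k\ge1$. Then
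$D<1/\varepsilon\le m<x_0$. Since $|n|\le D$, both segments of $\gamma$ cross
the line $x=m$. The first passes above $(m,k)$ and the second passes below it.
These are the only crossings of this line, so they do not cancel, and they
occur in the itinerary. This contradicts the choice of $D$.

So all lattice points of $\Delta$ lie on the $x$-axis. Pushing $[0,X]$ across
$\Delta$, we obtain the required path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{links}]
If $U\cup K$ is an L-space link, then $K_{1/N}$ is a positive L-space knot for
all large $N$. So Lemma \ref{normal} applies.

Conversely, let $\gamma=\gamma(\xi,\theta,n)$. It satisfies the positive case
of Proposition \ref{criterion} for $c=0$. It also does so for $c=1/N_0$ with
$N_0$ large, since its first part can be replaced by a segment of slope
$1/N_0$. So there is an integer $M_0>n^2$ such that $S^3_{\infty,M}(U\cup K)$
and $S^3_{N_0,M}(U\cup K)$ are L-spaces for all integers $M\ge M_0$. The first
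homology of $S^3_{N,M}(U\cup K)$ has order $NM-n^2$, and
\[
(N+1)M-n^2=(NM-n^2)+M.
\]
By the surgery exact triangle \cite[Proposition 2.1]{OS05} and induction on
$N$, the manifold $S^3_{N,M}(U\cup K)$ is an L-space for all integers
$N\ge N_0$ and $M\ge M_0$.
\end{proof}

\section{L-space satellite knots}

In this section we prove Theorem \ref{satellites}. Let $K$ and $C$ be as in its
statement.

\subsection{The gluing criterion}

Let $M(s)$ be the result of $s$-surgery on $K\subset V$. Its filling along the
slope $c$ is $Y(c,s)$. Its rational longitude is $c=s/n^2$, which is $\infty$
if $n=0$. For all large $s$, the manifold $M(s)$ is irreducible and has
incompressible boundary \cite{Berge,Gabai,Scharlemann}. We only consider such
$s$.

The $s$-surgery on $K(C)$ is the union of $M(s)$ and the exterior of $C$. The
slope $c$ on $\partial V$ is glued to the surgery slope $c$ of $C$. By the
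gluing theorem of Hanselman, Rasmussen and Watson \cite{HRW}, the union is an
L-space if and only if every slope lies in the interior of the set of L-space
slopes of at least one piece. For the exterior of $C$, this interior is
$(2g-1,\infty)$ if $C$ is a positive L-space knot, is $(-\infty,1-2g)$ if $C$
is a negative L-space knot, and is empty otherwise \cite{OS11}.

\subsection{The conditions are necessary}

Suppose that $K(C)$ is a positive L-space knot, and take $s$ large. The
rational longitude of $M(s)$ is not an L-space slope of $M(s)$. So it is an
interior L-space slope of $C$. It follows that $n\ne0$ and that $C$ is a
positive L-space knot. Write $K=K_\gamma$ with $n>0$, and fix $s>2gn^2$.

Now $\infty$ and all slopes $c\le2g-1$ are interior L-space slopes of $M(s)$.
Comparing $s$ with $n^2c$, we obtain the following.
\begin{enumerate}[label=(\arabic*)]
\item $K_c$ is a positive L-space knot for all integers $c\ll0$.
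\item $K_c$ is a negative L-space knot for all integers $c\gg0$.
\item $K_c$ is a positive L-space knot for $c=2g-1+1/N$ and all large $N$.
\end{enumerate}
The itinerary of $\gamma$ is nonempty by the hypothesis on $K$. Say that a line
$y=\theta x+\varphi$ \emph{realizes} integers $k_1,\dots,k_{n-1}$ if
\[
k_m<\theta m+\varphi<k_m+1\qquad(1\le m\le n-1).
\]
This is a convex condition on $(\theta,\varphi)$.

\begin{lemma}\label{line}
The itinerary has the form $E(1,k_1),\dots,E(n-1,k_{n-1})$, and the integers
$k_m$ are realized by a line with $|\varphi|<1$.
\end{lemma}

\begin{proof}
Let $c$ be an integer with $|c|$ much larger than the heights of the edges in
the itinerary. Apply Proposition \ref{criterion} and Lemma \ref{legs}. By (G2),
case (ii) is impossible. So $\gamma$ is equivalent to $[0,X]\cdot[X,Y]$, where
the first segment has slope $c'$ close to $c$, and the second lies on a line
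$y=\theta x+\varphi$ missing $\Z^2$. We may assume that the first coordinate
$x_0$ of $X$ is not an integer. We have $\varphi=(c'-\theta)x_0$.

No edge crossed by the first segment occurs in the itinerary. If $x_0>1$, then
the word of $\gamma$ begins with its only letter on the line $x=1$. Then the
itinerary begins with this letter or is empty, and both are impossible. Two
cases remain.
\begin{enumerate}[label=(\Alph*)]
\item $0<x_0<1$. The itinerary consists of the edges
$E(m,\lfloor\theta m+\varphi\rfloor)$ for $1\le m\le n-1$.
\item $x_0<0$. The letters with $x<0$ must all cancel. The itinerary is as in
(A), preceded by $E(0,\lfloor\varphi\rfloor)$ if $|\varphi|>1$.
\end{enumerate}
For $c\ll0$ we have $\theta>c'$ by (1), so $\varphi$ and $x_0$ have opposite
signs. For $c\gg0$ we have $\theta<c'$ by (2), so they have the same sign.

Suppose that the itinerary begins with an edge $E(0,k)$. Then (B) holds for
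both signs of $c$. One gives $k\ge0$ and the other gives $k<0$, which is
absurd. So the itinerary has the stated form, and (B) implies $|\varphi|<1$.
Thus $c\ll0$ gives a realizing line with $\varphi<1$, and $c\gg0$ gives one
with $\varphi>-1$. A convex combination of them has $|\varphi|<1$.
\end{proof}

In particular $n\ge2$. Apply the shear $(x,y)\mapsto(x,y-(2g-1)x)$ to $\gamma$,
and keep the notation $k_m$ for the new heights. Lemma \ref{line} still gives a
realizing line $y=\theta_1x+\varphi_1$ with $|\varphi_1|<1$. It remains to find
a realizing line with
\[
|\varphi|<\min\{1,\theta\}.
\]
By (3) and Lemma \ref{normal}, the sheared path is equivalent to
$-\gamma(\xi,\theta,-n)$ or to $\gamma(\xi,\theta,n)$.

In the first case, the path runs left to $(-\xi,0)$ below the lattice points,
and returns along $y=\theta(x+\xi)$. The itinerary has no edge on $x=-1$, so
$\xi<1$. It has no edge on $x=0$, so $\theta\xi<1$. Hence this line has the
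required property.

In the second case, the itinerary has no edge on $x=n+1$, so $\xi<n+1$ and
\[
k_m=\max\{0,\lfloor\theta(m-\xi)\rfloor\}.
\]
If $\varphi_1\le0$, then $\theta_1+\varphi_1>k_1\ge0$, and the line
$y=\theta_1x+\varphi_1$ has the required property. If all $k_m$ vanish, take a
line through the origin with small positive slope. Otherwise $\varphi_1>0$ and
$\xi<n-1$. Some convex combination of the lines $y=\theta_1x+\varphi_1$ and
$y=\theta(x-\xi)$ has the form $y=\sigma x$. Both lines satisfy all the upper
inequalities, and they satisfy the lower inequalities for $m>\xi$. So the same
holds for $y=\sigma x$. Taking $m=n-1$ shows that $\sigma>0$, which gives the
lower inequalities for $m<\xi$. So $y=\sigma x$ has the required property.

Undo the shear, and perturb the line so that it misses $\Z^2$. We obtain a path
$\lambda(\theta,\varphi,n)$ with the same itinerary as $\gamma$, with
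$|\varphi|<1$ and $\theta-|\varphi|>2g-1$.

\subsection{The conditions are sufficient}

Suppose that $C$ is a positive L-space knot, and that
$\gamma=\lambda(\theta,\varphi,n)$ satisfies the two inequalities. We may
assume that $\varphi\ne0$. As in \cite[Section 2]{LN}, we vary the slope of the
first segment.

If $|\theta-c|>|\varphi|$, then $L_c$ meets the line $y=\theta x+\varphi$ at a
point $X$ whose first coordinate lies in $(-1,1)$ and is nonzero. Since
$|\varphi|<1$, the path from $0$ to $X$ and then along the line has the same
itinerary as $\gamma$. By Proposition \ref{criterion}, $K_c$ is a positive
L-space knot for $c<\theta-|\varphi|$, and a negative L-space knot for
$c>\theta+|\varphi|$.

Choose a rational number $c_0$ with $2g-1<c_0<\theta-|\varphi|$. Fix a large
$s>n^2c_0$ such that $Y(c_0,s)$ is an L-space.

The coordinate $x$ is nondecreasing along $\gamma$, so $K$ is a closed braid on
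$n$ strands in $V$. For a large integer $c_1$, the knot $K_{c_1}\subset S^3$ is
obtained from it by adding $c_1$ negative full twists. Seifert's algorithm
gives
\[
2g(K_{c_1})-1\le n(n-1)c_1+A,
\]
where $A$ does not depend on $c_1$. The manifold $Y(c_1,s)$ is the
$(s-n^2c_1)$-surgery on the negative L-space knot $K_{c_1}$. If $nc_1>s+|A|$,
this coefficient is negative and less than $1-2g(K_{c_1})$. So $Y(c_1,s)$ is an
L-space \cite{OS11}.

Thus $c_0$ and $c_1$ are L-space slopes of $M(s)$, and its rational longitude
$s/n^2$ lies between them. By the interval property, all slopes on the arc from
$c_1$ through $\infty$ to $c_0$ are L-space slopes of $M(s)$. The interior of
this arc and the interval $(2g-1,\infty)$ together cover all slopes. So the
$s$-surgery on $K(C)$ is an L-space. This completes the proof of Theorem
\ref{satellites}.

\end{document}
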